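\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\exit}{\mathrm{exit}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Zl}{\mathbb{Z}_\ell}

\title{Reducing Liveness to Safety Squares the State Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The liveness-to-safety transformation turns LTL model checking into invariant checking at the price of a second copy of the state variables. We prove that no black-box transformation avoids this price. Let $\psi$ be any $\omega$-regular property that is not a safety property. Every transformation for $\psi$ that treats the next-state function of an $n$-bit model as a black box, and uses $t$ copies of it per step, has $\Omega(4^n/(t^6n))$ reachable states for some model. With polynomially many copies it therefore needs $2n-O(\log n)$ state bits. Safety properties need at most $n+O(1)$, so there is a dichotomy.

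The bound is unconditional. It holds for non-uniform and randomised transformations, for transformations that do not follow the runs of the model, and for those that produce non-linear Horn clauses. The proof constructs a random acyclic graph that no small monotone rule system can tell apart from a single short cycle.
\end{abstract}

\section*{Introduction}

SAT-based model checking began as a way of finding bounded counterexamples~\cite{BCCZ99}. The methods that later made it complete, such as $k$-induction~\cite{SSS00}, interpolation~\cite{McM03} and IC3~\cite{Bra11}, all answer one kind of question: is a bad state reachable? To apply them to a liveness property, one first transforms the model so that a violation shows up as a reachable bad state. The standard way is the \emph{liveness-to-safety transformation} of Biere, Artho and Schuppan~\cite{BAS02,SB04}. The transformed model guesses a state, stores it in a second set of variables, and reports an error if it returns to that state along a fair loop.

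A model with $n$ state bits thus becomes one with about $2n$. Biere, Heljanko, Junttila, Latvala and Schuppan~\cite{BHJ06} identify the second copy as the main overhead of the transformation. They show how to leave some variables out of it, and their own complete procedure for bounded model checking avoids it. The known alternative transformation has the same worst case. It counts visits to fair states instead of storing a state~\cite{BAS02,CS12}, and the counter may need $n$ bits. Termination provers that reduce to safety also keep a copy of the state~\cite{CPR06}.

It is not evident that the doubling is necessary. A transformation might store a short hash of the state and check it over several rounds of the loop. It might mix storing with counting, run the model backwards, forget the current state and guess it again, or follow several runs at once.

In this paper we show that none of this helps. We consider every transformation that uses the next-state function of the model as a \emph{black box}: the transformed model may contain $t$ copies of this function, wired into arbitrary additional logic. For every $\omega$-regular property that is not a safety property, we prove that the transformed model has
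\[
\Omega\!\left(\frac{4^n}{t^6\,n}\right)
\]
reachable states for some model with $n$ state bits and $3n$ input bits. With one copy, as in the standard transformation, it needs at least $2n-\log_2n-O(1)$ state bits, and the standard transformation uses $2n+O(1)$. The bound survives if the transformation is randomised and may err with probability $1/3$. It follows that the safety properties of Alpern and Schneider~\cite{AS85} are exactly the $\omega$-regular properties that reduce to invariant checking in this way with $(2-\varepsilon)n$ state bits.

Earlier lower bounds concern other settings. When a transformation is the product of the model with a monitor that reads a single run, bounds come from separating automata and universal graphs~\cite{CDF19,CFGO22}. Those arguments depend on the product form. Chatterjee et al.~\cite{CDHL18} bound the number of symbolic operations needed for liveness, which is a different resource. Potechin~\cite{Pot17} proves lower bounds for reachability in undirected monotone switching networks, whereas our systems are directed and get reachability for free. We know of no earlier bound for arbitrary black-box transformations that is superlinear in the number of states of the model.

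Three ingredients of the proof have well-known ancestors. We grow a set of reachable states by following accepting runs to the point where they leave it, as in the folklore greedy argument for rainbow paths. We treat a state that can be entered in many independent ways as reached, which resembles the sunflower step in Razborov's method of approximations~\cite{Raz85}. We hide transitions behind secret inputs, as in oracle constructions going back to~\cite{BGS75}. The new part is the random acyclic graph on which the growth can be sustained for quadratically many states.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:bb} defines black-box transformations and records the known upper bounds. Section~\ref{sec:cycles} contains the combinatorial core, a lower bound for detecting cycles with monotone rules. In Sect.~\ref{sec:main} we derive the main theorem from it. Section~\ref{sec:concl} discusses what the theorem does not cover.

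\section{Preliminaries}\label{sec:prelim}

\subsection{Properties}

Let $\Sigma=2^{AP}$ for a finite set $AP$ of atomic propositions. A \emph{property} is an $\omega$-regular language $\psi\subseteq\Sigma^\omega$. This includes everything expressible in LTL, with or without past operators. A finite word is a \emph{bad prefix} if none of its infinite extensions lies in $\psi$. We call $\psi$ a \emph{safety property} if every word outside $\psi$ has a bad prefix~\cite{AS85}. Formulas such as $\mathbf{F}\,p$ and $\mathbf{G}(p\Rightarrow\mathbf{F}\,q)$ are not safety properties.

We use standard facts about $\omega$-regular languages~\cite{Tho90,KV01}. They are closed under Boolean operations. Each non-empty one contains an ultimately periodic word. Each has finitely many residuals $x^{-1}\psi=\{w\mid xw\in\psi\}$, all of them $\omega$-regular, and its bad prefixes form a regular language.

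\begin{lemma}\label{lem:words}
If $\psi$ is not a safety property, there are non-empty finite words $u,v$ and an ultimately periodic word $w$ such that $uv^\omega\notin\psi$ and $uv^kw\in\psi$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The words outside $\psi$ that have no bad prefix form a non-empty $\omega$-regular language. Let $u_0v_0^\omega$ be one of them. There are $1\le i<j$ such that $u_0v_0^i$ and $u_0v_0^j$ have the same residual. Put $u=u_0v_0^i$ and $v=v_0^{j-i}$. Then $uv^\omega=u_0v_0^\omega\notin\psi$, and all words $uv^k$ have the residual $u^{-1}\psi$. This residual is non-empty because $u$ is not a bad prefix, so it contains an ultimately periodic word $w$.
\end{proof}

\subsection{Models}

A \emph{frame} consists of a state set $\{0,1\}^n$, an input set $\{0,1\}^m$, an initial state, and a labelling of the states by letters of $\Sigma$. A \emph{next-state function} is a map
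\[
f\colon\{0,1\}^n\times\{0,1\}^m\to\{0,1\}^n .
\]
Together they define a Kripke structure $M_f$, whose transition relation $T(s,s')$ holds iff $f(s,\iota)=s'$ for some input $\iota$. We write $M_f\models\psi$ if the labels along every infinite path from the initial state form a word in $\psi$.

\section{Black-Box Transformations}\label{sec:bb}

\subsection{Rule Systems}

A transformation may depend in any way on the property and on the frame. We put no bound on the size of its logic or on the time needed to construct it. We only limit how many values of $f$ it can consult in one step.

\begin{definition}\label{def:rules}
A \emph{rule system of width $t$} over a frame consists of a finite set $Q$ of states, a state $\bad\in Q$, and a set of rules $(B,g,y)$. Here $B\subseteq Q$ is the set of premises, $y\in Q$ is the conclusion, and the \emph{guard} $g$ is a set of at most $t$ equations $f(s,\iota)=s'$.

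For a next-state function $f$, the set $\Reach(f)$ of \emph{reachable states} is the least subset of $Q$ that contains the conclusion of every rule whose premises it contains and whose guard $f$ satisfies. The system \emph{raises an alarm} on $f$ if $\bad\in\Reach(f)$.
\end{definition}

\begin{definition}
A \emph{black-box transformation} for $\psi$ is a rule system that raises an alarm on $f$ iff $M_f\not\models\psi$. A \emph{randomised} one is a probability distribution on rule systems of a given width that, for every $f$, gives this verdict with probability at least $2/3$.
\end{definition}

To see that this covers the usual notion, take an invariant checking problem with $n'$ state bits. Suppose that its initial states, its transitions and its bad states are each defined by a circuit with arbitrary free inputs and at most $t$ gates that evaluate $f$. Let $Q$ consist of its $2^{n'}$ states and $\bad$. Fix values for all inputs of one of the circuits and for the outputs of its $f$-gates. These values determine the arguments of the $f$-gates, and hence at most $t$ equations. If they make the circuit true, we add a rule with these equations as its guard. The rule has no premise for the initial circuit and one premise for the other two. Then $\Reach(f)\setminus\{\bad\}$ is the set of reachable states in the ordinary sense.

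Rules with several premises also cover non-linear Horn clauses. Likewise they cover a collection of invariant checks whose verdict is a monotone function of the set of checks that fail. For this, take the disjoint union of their rule systems, and add a rule into a new state $\bad$ for each set of failures that signals a violation.

\subsection{Upper Bounds}

The following bounds are known or immediate. Here and below, constants may depend on $\psi$.

\begin{proposition}\label{prop:upper}
Consider any frame with $n$ state bits.
\begin{enumerate}
\item Every property has a transformation of width $1$ with $2n+O(1)$ state bits.
\item Every safety property has one of width $1$ with $n+O(1)$ state bits.
\item For $1\le t\le2^n$, the property $\mathbf{F}\,p$ has one of width $t$ with $O(4^n/t)$ states.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply the liveness-to-safety transformation~\cite[Sect.~4]{BHJ06} to the product of $M_f$ with a B\"uchi automaton for the complement of $\psi$. For (2), take the product with a finite automaton for the bad prefixes. This is correct because every finite path of $M_f$ can be extended.

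For (3), the property fails iff some path from the initial state avoids $p$ for at least $2^n$ transitions. Store the current state and a counter with values up to $\lceil2^n/t\rceil$. Each step takes $t$ transitions that avoid $p$ and increments the counter.
\end{proof}

Part (3) shows that a lower bound for all non-safety properties has to lose a polynomial factor in $t$.

\section{A Lower Bound for Cycle Detection}\label{sec:cycles}

In this section the input is a directed graph, and rules can only test for the presence of edges. Let $\ell\ge2$ and $N\ge2^{14}\ell^3$, and write $[N]=\{1,\dots,N\}$. The vertex set $V=\Zl\times[N]$ consists of $\ell$ layers of size $N$. Let $E$ be the set of all edges from a layer $j$ to the layer $j+1$ modulo $\ell$. A \emph{graph} is a subset of $E$.

A \emph{positive} rule system is defined as in Def.~\ref{def:rules}, except that a guard is a set of edges and is satisfied by the graphs that contain it. We write $\Reach(G)$ for its reachable states on the graph $G$.

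A \emph{tuple} $c\in[N]^{\Zl}$ selects the vertex $(j,c_j)$ in each layer $j$. Let $C(c)$ be the cycle of length $\ell$ through these vertices. For $k\in\Zl$, let $P_k(c)$ be the path obtained from $C(c)$ by deleting its edge from layer $k$ to layer $k+1$. We write $c[j:=a]$ for $c$ with coordinate $j$ replaced by $a$.

A guard with fewer than $\ell$ edges never contains a whole cycle. We will use this to assemble an acyclic graph from pieces of cycles. Adding one piece for each new state would use up the vertices too quickly, so the graph has two parts. The first is built in \emph{rounds}. Each round uses up one vertex per layer, but adds about $N$ paths. The second consists of hidden \emph{blocks}, which take care of the states that many paths have in common.

\subsection{A Random Acyclic Graph}

Put $r=\lfloor N/(8\ell)\rfloor$ and $b=\lfloor N/(2\ell)\rfloor$. Note that $r\ge N/(16\ell)$, that $b\ge N/(4\ell)$, and that $r+\ell b\le N$. Make the following choices uniformly and independently:
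\begin{itemize}
\item a permutation $\pi_j$ of $[N]$ for each layer $j$;
\item a pair $(k_i,j_i)\in\Zl\times\Zl$ for each $1\le i\le r$.
\end{itemize}
The tuple of round $i$ is $z^i=(\pi_j(i))_{j\in\Zl}$. The indices that remain in layer $j$ after $i$ rounds, and the tuples over them, are
\[
W^i_j=[N]\setminus\{\pi_j(1),\dots,\pi_j(i)\},\qquad \Omega_i=\prod_{j\in\Zl}W^i_j .
\]
For $0\le k<\ell$, block $k$ is given by
\[
A^k_j=\{\pi_j(r+kb+1),\dots,\pi_j(r+kb+b)\},\qquad A^k=\prod_{j\in\Zl}A^k_j .
\]
The random graph $G^*$ is the union of the paths
\begin{align}
&P_{k_i}(z^i[j_i:=a]) &&\text{for } 1\le i\le r \text{ and } a\in W^{i-1}_{j_i},\label{eq:round}\\
&P_k(c) &&\text{for } k\in\Zl \text{ and } c\in A^k.\label{eq:block}
\end{align}
Its distribution depends only on $\ell$ and $N$.

\begin{lemma}\label{lem:acyclic}
The graph $G^*$ is always acyclic.
\end{lemma}

\begin{proof}
Split the vertices of the path $P_{k_i}(z^i)$ into a low part, which runs up to and including its vertex in layer $j_i$, and a high part, which is the rest. List the vertices of $V$ in the following order:
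\begin{enumerate}
\item the low parts of rounds $1,\dots,r$, each in path order;
\item the blocks one after another, block $k$ in the layer order $k+1,\dots,k$, followed by the vertices that belong to no round and no block;
\item the high parts of rounds $r,\dots,1$, each in path order.
\end{enumerate}
The paths~\eqref{eq:block} go forward in this list. Consider a path~\eqref{eq:round}. Its vertex $(j_i,a)$ is the last vertex of the low part of round $i$, or belongs to a later round, or belongs to no round. In each case it comes after the other vertices of the low part of round $i$ and before the high part of round $i$. So this path also goes forward.
\end{proof}

\subsection{Confusing the Graph with a Cycle}

Define
\begin{equation}\label{eq:theta}
h=\bigl\lceil4\ell\ln(20\ell N^2)\bigr\rceil,\qquad \theta=\frac{N^2}{2^{14}\ell^3h}.
\end{equation}

\begin{theorem}\label{thm:core}
Let a positive rule system of width less than $\ell$ raise an alarm on $C(c)$ for at least a quarter of all tuples $c$. Then, with probability at least $9/10$, it raises an alarm on $G^*$ or has $|\Reach(G^*)|\ge\theta$.
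\end{theorem}

The proof needs two facts about sets of tuples. A \emph{line in direction $j$} is a set of the form $\{c[j:=a]\mid a\in[N]\}$. A set $Y$ of tuples is \emph{thick} if it is non-empty and every line that meets $Y$ contains at least $h$ elements of $Y$. The first fact is that a random block almost surely meets a thick set.

\begin{lemma}\label{lem:hit}
Let $W_j\subseteq[N]$ with $|W_j|\ge b$ for $j\in\Zl$, and let $Y\subseteq\prod_jW_j$ be thick. Choose $b$-element subsets $A_j\subseteq W_j$ uniformly and independently. Then $Y\cap\prod_jA_j=\emptyset$ with probability at most $1/(20N^2)$.
\end{lemma}

\begin{proof}
Start with a fixed $c\in Y$ and correct its coordinates in the order $j=0,\dots,\ell-1$. At step $j$ the current tuple $c$ lies in $Y$ and depends only on $A_0,\dots,A_{j-1}$. At least $h$ values $a\in W_j$ satisfy $c[j:=a]\in Y$. The set $A_j$ misses all of them with probability at most
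\[
(1-b/|W_j|)^h\le e^{-h/(4\ell)}\le\frac1{20\ell N^2}.
\]
Otherwise we replace $c$ by $c[j:=a]$ for the least such $a$ in $A_j$. If all $\ell$ steps succeed, the final tuple lies in $Y\cap\prod_jA_j$.
\end{proof}

The second fact is the usual peeling argument for sets without a dense core.

\begin{lemma}\label{lem:peel}
If a set $X$ of tuples has no thick subset, there is a map $d\colon X\to\Zl$ such that every line in direction $j$ contains fewer than $h$ tuples $c\in X$ with $d(c)=j$.
\end{lemma}

\begin{proof}
While tuples remain, they do not form a thick set. So some line, say in direction $j$, contains at least one and fewer than $h$ of them. Set $d(c)=j$ for these tuples and remove them. The line is now empty and is never chosen again. A tuple with $d(c)=j$ was removed together with the line through it in direction $j$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:core}]
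Let $\Cs$ be the set of tuples $c$ such that the system raises an alarm on $C(c)$. We grow a set $R\subseteq Q$ of states that we expect to be reachable on $G^*$. Call $R$ \emph{active} if $\bad\notin R$ and $|R|<\theta$.

\medskip\noindent\emph{Exits.}
Let $R$ be active and $c\in\Cs$. The set $R$ does not contain $\Reach(C(c))$, so it is not closed under the rules enabled by $C(c)$. Hence there is a rule $(B,g,y)$ with $B\subseteq R$, $g\subseteq C(c)$ and $y\notin R$. As $|g|<\ell$, we have $g\subseteq P_k(c)$ for some $k$. Choose one such pair $(y,k)$ by a fixed tie-breaking rule and call it $\exit_R(c)$. For every graph $G$,
\begin{equation}\label{eq:exit}
\exit_R(c)=(y,k),\quad R\subseteq\Reach(G),\quad P_k(c)\subseteq G\quad\Longrightarrow\quad y\in\Reach(G).
\end{equation}

\medskip\noindent\emph{The procedure.}
Start with $R=\emptyset$. For $i=0,\dots,r-1$, perform the two phases below, stopping as soon as $R$ is no longer active. They refer to the \emph{classes}
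\[
X(y,k)=\{c\in\Cs\cap\Omega_i\mid\exit_R(c)=(y,k)\},
\]
which are recomputed whenever $R$ changes.
\begin{enumerate}
\item \emph{Saturation.} While some class $X(y,k)$ has a thick subset, choose such a class and a thick subset $Y$ by a fixed rule, and add $y$ to $R$. We say that this step \emph{fails} if $Y\cap A^k=\emptyset$. The procedure does not test for failure.
\item \emph{Round $i+1$.} Let $z=z^{i+1}$ and $(k,j)=(k_{i+1},j_{i+1})$. Add to $R$, all at once, every $y$ such that $z[j:=a]\in X(y,k)$ for some $a\in W^i_j$.
\end{enumerate}
If no step fails, then $R\subseteq\Reach(G^*)$ throughout. This follows by induction from~\eqref{eq:exit}, using the paths~\eqref{eq:block} for saturation steps and the paths~\eqref{eq:round} for rounds.

Let $H_i$ denote the random choices $z^1,\dots,z^i$ and $(k_1,j_1),\dots,(k_i,j_i)$. Everything the procedure does before round $i+1$, including saturation phase $i$, is determined by $H_i$.

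\medskip\noindent\emph{Failures are unlikely.}
Fix $k$ and condition on $H_i$. The sets $A^k_j$ are then independent uniform $b$-element subsets of the sets $W^i_j$. By Lemma~\ref{lem:hit}, each saturation step of phase $i$ fails with conditional probability at most $1/(20N^2)$. Each step adds a new state to an active set, so there are at most $\lceil\theta\rceil\le N^2$ steps altogether. The expected number of failures is therefore at most $1/20$, and so is the probability that any step fails.

\medskip\noindent\emph{Rounds add many states.}
Condition on a value of $H_i$ for which round $i+1$ is performed. At that point no class has a thick subset. Applying Lemma~\ref{lem:peel} to each class gives a direction $d(c)$ for every $c\in\Cs\cap\Omega_i$. With $z$, $k$ and $j$ as in the procedure, let $D_{i+1}$ be the number of $a\in W^i_j$ such that the tuple $c=z[j:=a]$ satisfies
\begin{equation}\label{eq:counted}
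c\in X(y,k)\text{ for some }y,\qquad d(c)=j .
\end{equation}
All these tuples lie on one line in direction $j$. So fewer than $h$ of them belong to any one class, and the round adds at least $D_{i+1}/h$ new states to $R$.

We now estimate $D_{i+1}$. Since $|\Omega_i|=(N-i)^\ell\ge(1-\ell r/N)N^\ell\ge\frac78N^\ell$ and $|\Cs|\ge\frac14N^\ell$, we have
\[
|\Cs\cap\Omega_i|\ge\tfrac18N^\ell\ge\tfrac18|\Omega_i| .
\]
The tuple $z$ is uniform in $\Omega_i$. If $a$ is also chosen uniformly from $W^i_j$, then $z[j:=a]$ is uniform in $\Omega_i$ and independent of $(k,j)$. Each tuple in $\Cs\cap\Omega_i$ satisfies~\eqref{eq:counted} for exactly one of the $\ell^2$ pairs $(k,j)$. Hence
\begin{equation}\label{eq:gain}
\mathbb{E}[D_{i+1}\mid H_i]\ge\frac{N-i}{8\ell^2}\ge\frac{N}{16\ell^2}.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Let $\Gamma$ be the sum of $D_i/h$ over the rounds that are performed. Before the last of them $|R|<\theta$, and the last one contributes at most $N/h$. Since $N\ge2^{14}\ell^3$ gives $N/h\le\theta$, we always have $\Gamma\le2\theta$.

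Let $\rho$ be the probability that $R$ is still active at the end. Each round is performed with probability at least $\rho$, so~\eqref{eq:gain} yields
\[
2\theta\;\ge\;\mathbb{E}[\Gamma]\;\ge\;r\rho\,\frac{N}{16\ell^2h}\;\ge\;\rho\,\frac{N^2}{2^8\ell^3h}\;=\;64\rho\theta .
\]
Thus $\rho\le1/32$. With probability at least $1-1/32-1/20>9/10$, no step fails and $R$ ends up inactive. In that case $R\subseteq\Reach(G^*)$, and $\bad\in R$ or $|R|\ge\theta$.
\end{proof}

\section{Lower Bounds for Model Checking}\label{sec:main}

Fix a property $\psi$ that is not a safety property, and words $u$, $v$ and $w=w_1w_2^\omega$ as in Lemma~\ref{lem:words}. Let $n$ be sufficiently large. We first turn graphs into models. We then show that, on these models, a transformation gains nothing from observing that a transition is absent.

\subsection{From Graphs to Models}

The frame has $n$ state bits and $3n$ input bits. Its states are divided into:
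\begin{itemize}
\item a \emph{head} of $|u|$ states that spell $u$, the first of which is initial;
\item $\lfloor2^{n-1}/|v|\rfloor$ \emph{segments}, each of $|v|$ states that spell $v$;
\item a \emph{tail} of $|w_1w_2|$ states that spell $w_1w_2$;
\item unused states, labelled arbitrarily.
\end{itemize}
We name each segment by its first state. An input is a pair $(x',\sigma)$ with $x'\in\{0,1\}^n$ and $\sigma\in\{0,1\}^{2n}$.

Given a width $1\le t\le2^{n/5}$, put $\ell=t+1$, and let $N$ be the number of segments divided by $\ell$, rounded down. For large $n$,
\[
2^{14}\ell^3\le\frac{2^n}{8|v|\ell}\le N\le2^n .
\]
Identify the vertices $V$ of Sect.~\ref{sec:cycles} with distinct segments. In~\eqref{eq:theta} we have $h=O(tn)$, and therefore
\begin{equation}\label{eq:size}
\theta=\Omega\!\left(\frac{4^n}{t^6n}\right),\qquad \frac{t\theta}{4^n}\le2^{-14}.
\end{equation}

A \emph{key assignment} is a map $\kappa\colon E\to\{0,1\}^{2n}$. For a key assignment $\kappa$ and a graph $G\subseteq E$, define the next-state function $f_{\kappa,G}$ on input $(x',\sigma)$ as follows.
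\begin{itemize}
\item From the last state of the head, go to $x'$ if $x'$ names a segment. Otherwise go to the first state of the tail.
\item From the last state of segment $x$, go to $x'$ if $(x,x')\in G$ and $\sigma=\kappa(x,x')$. Otherwise go to the first state of the tail.
\item From the last state of the tail, go to the state of the tail where $w_2$ begins.
\item From any other state of the head, a segment or the tail, go to the next state. Unused states loop.
\end{itemize}
A path from the initial state either reaches the tail and spells some $uv^kw$, or follows an infinite walk in $G$ and spells $uv^\omega$. Every segment can be entered from the head. By Lemma~\ref{lem:words},
\begin{equation}\label{eq:iff}
M_{f_{\kappa,G}}\models\psi\quad\text{iff}\quad G\text{ is acyclic}.
\end{equation}

For an edge $e=(x,x')\in E$, the \emph{secret argument} of $e$ is the pair formed by the last state of segment $x$ and the input $(x',\kappa(e))$. The functions $f_{\kappa,G}$ and $f_{\kappa,E}$ differ exactly on the secret arguments of the edges outside $G$.

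\subsection{Arbitrary Use of the Next-State Function}

Let $\Rs$ be a rule system of width $t$ over this frame, and let $\kappa$ be a key assignment. We obtain a positive rule system $\Rs_\kappa$ of width at most $t<\ell$ in two steps. First delete every rule whose guard is not satisfied by $f_{\kappa,E}$. Then replace each remaining guard by the set of edges whose secret arguments it mentions.

\begin{lemma}\label{lem:keys}
Let $G\subseteq E$.
\begin{enumerate}
\item For every $\kappa$, we have $\Reach_{\Rs_\kappa}(G)\subseteq\Reach_{\Rs}(f_{\kappa,G})$.
\item Suppose that $|\Reach_{\Rs}(f)|\le\theta$ for all $f$, and choose $\kappa$ uniformly. The probability that $\Rs$ raises an alarm on $f_{\kappa,G}$ while $\Rs_\kappa$ does not raise one on $G$ is at most $t\theta/4^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a rule of $\Rs_\kappa$ whose guard is contained in $G$. Its original guard is satisfied by $f_{\kappa,E}$ and mentions no secret argument of an edge outside $G$. So it is also satisfied by $f_{\kappa,G}$.

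For (2), condition on the keys of the edges in $G$. They determine $f_{\kappa,G}$. If $\Rs$ raises an alarm on this function, fix a derivation of $\bad$ that derives no state twice. It uses at most $\theta$ rules, whose guards mention at most $t\theta$ arguments of $f$.

An argument $(s,(x',\sigma))$ can be the secret argument of only one edge, which is determined by $s$ and $x'$. If that edge lies outside $G$, its key is still uniform and equals $\sigma$ with probability $4^{-n}$. So, except with probability $t\theta/4^n$, the derivation mentions no secret argument of an edge outside $G$. Then $f_{\kappa,E}$ satisfies all its guards. Its rules survive in $\Rs_\kappa$ with guards contained in $G$, and $\Rs_\kappa$ raises an alarm on $G$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\psi$ be an $\omega$-regular property that is not a safety property. There is a constant $\gamma>0$ such that, for all sufficiently large $n$, some frame with $n$ state bits and $3n$ input bits has the following property. For $1\le t\le2^{n/5}$, every black-box transformation for $\psi$ of width $t$ has at least
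\[
\gamma\,\frac{4^n}{t^6\,n}
\]
reachable states for some next-state function. The same holds for every randomised transformation, for some outcome of its random choice.
\end{theorem}

\begin{proof}
Use the frame above. A deterministic transformation is a special case of a randomised one, so let $\Rs$ be drawn from a randomised transformation of width $t$. Suppose that $|\Reach_\Rs(f)|<\theta$ for all outcomes $\Rs$ and all $f$. By~\eqref{eq:size} it suffices to derive a contradiction.

Choose $\kappa$ uniformly and independently of $\Rs$. Let $\alpha$ be the fraction of tuples $c$ such that $\Rs_\kappa$ raises an alarm on $C(c)$. By~\eqref{eq:iff}, every model $M_{f_{\kappa,C(c)}}$ violates $\psi$, so $\Rs$ raises an alarm on it with probability at least $2/3$. Lemma~\ref{lem:keys}(2) and~\eqref{eq:size} give
\[
\mathbb{E}[\alpha]\ge\tfrac23-2^{-14}\ge\tfrac58 .
\]
Since $\alpha\le1$, it follows that $\alpha\ge1/4$ with probability at least $1/2$.

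Now draw $G^*$ independently of $\Rs$ and $\kappa$. By Lemma~\ref{lem:keys}(1), the system $\Rs_\kappa$ always has fewer than $\theta$ reachable states on $G^*$. So whenever $\alpha\ge1/4$, Thm.~\ref{thm:core} shows that $\Rs_\kappa$ raises an alarm on $G^*$ with probability at least $9/10$. In that case $\Rs$ raises an alarm on $f_{\kappa,G^*}$, again by Lemma~\ref{lem:keys}(1).

Altogether $\Rs$ raises an alarm on $f_{\kappa,G^*}$ with probability at least $9/20$. By averaging, this holds for some fixed $\kappa$ and $G^*$. But the corresponding model satisfies $\psi$ by Lemma~\ref{lem:acyclic} and~\eqref{eq:iff}, so the probability should be at most $1/3$.
\end{proof}

A transformed model with $n'$ state bits has at most $2^{n'}$ reachable states. Together with Prop.~\ref{prop:upper} this gives the dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\psi$ be an $\omega$-regular property. Consider black-box transformations of width polynomial in $n$, over frames with $n$ state bits and $3n$ input bits.
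\begin{enumerate}
\item If $\psi$ is a safety property, then $n+O(1)$ state bits suffice.
\item Otherwise $2n+O(1)$ state bits suffice, and $2n-O(\log n)$ are necessary in the worst case. For constant width, $2n-\log_2n-O(1)$ are necessary.
\end{enumerate}
\end{corollary}

The theorem also limits what can be gained by splitting the work. Suppose that a non-safety property is decided by a monotone combination of invariant checks of polynomial width, each with $n+O(\log n)$ state bits. The numbers of reachable states add up, so at least $2^n/n^{O(1)}$ checks are needed.

\subsection{Positive Use of the Transition Relation}

In~\cite{BHJ06} a model is given by a total transition relation $T(s,s')$, and the transformation uses $T$ without negation. For such transformations we need no inputs and no keys. A \emph{relational} transformation of width $t$ is defined like a black-box transformation, except that a guard is a set of at most $t$ atoms $T(s,s')$ and the verdict must be correct for all total $T$.

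\begin{theorem}\label{thm:rel}
Let $\psi$ be an $\omega$-regular property that is not a safety property. For all sufficiently large $n$, there are an initial state and a labelling of $\{0,1\}^n$ with the following property. For $1\le t\le2^{n/5}$, every relational transformation for $\psi$ of width $t$ has $\Omega(4^n/(t^6n))$ reachable states on some model that satisfies $\psi$.
\end{theorem}

\begin{proof}
Let $T_G$ be the transition relation of $M_{f_{\kappa,G}}$. It does not depend on $\kappa$. Each atom $T(s,s')$ is true in all $T_G$, or false in all $T_G$, or true exactly when one particular edge lies in $G$. Drop the atoms of the first kind, delete the rules that contain an atom of the second kind, and replace the remaining atoms by their edges.

The result is a positive rule system of width less than $\ell$, whose reachable states on $G$ are those of the transformation on $T_G$. By~\eqref{eq:iff} it raises an alarm on every $C(c)$ and on no acyclic graph. Theorem~\ref{thm:core} then shows that it has at least $\theta$ reachable states on $G^*$ with probability at least $9/10$, and~\eqref{eq:size} gives the bound.
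\end{proof}

\section{Discussion and Conclusions}\label{sec:concl}

For every $\omega$-regular property that is not a safety property, the liveness-to-safety transformation is optimal up to $O(\log n)$ state bits among black-box transformations of polynomial width. Storing a state and counting visits have the same worst-case cost, and no combination of the two, with or without randomisation, does substantially better. The blow-up affects the reachable states and not just the encoding.

A method that avoids the doubling must therefore leave our setting in one of three ways. It can inspect the description of the model, as the variable optimisation of~\cite[Sect.~4]{BHJ06} does. An unconditional bound against all such methods is not to be expected at present: if $\mathrm{P}=\mathrm{PSPACE}$, a polynomial-time transformation could solve the problem outright. It can use proofs of unreachability to decide what to check next, as the algorithms of~\cite{BSHZ11,XCGL24} do. Or it can do something other than invariant checking, such as computing nested fixpoints or comparing states across an unrolling~\cite[Sect.~7]{BHJ06}. Our results are worst-case bounds and do not predict which approach is faster on a given design.

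Three questions remain open. First, for width one our bounds differ by a factor $O(n)$ in the number of states. Second, we do not know whether Thm.~\ref{thm:rel} holds when guards may contain negated atoms $\neg T(s,s')$. Third, the hard models of Thm.~\ref{thm:main} have $3n$ input bits. For a constant number of input bits, the same bound would be a nearly quadratic lower bound for nondeterministic branching programs, which is beyond the reach of Ne\v{c}iporuk's method~\cite{BGMS16}.

\begin{thebibliography}{BGMS16}

\bibitem[AS85]{AS85} B.~Alpern and F.~B. Schneider. Defining liveness. \emph{Information Processing Letters}, 21(4), 1985.

\bibitem[BAS02]{BAS02} A.~Biere, C.~Artho, and V.~Schuppan. Liveness checking as safety checking. In \emph{FMICS}, ENTCS 66(2), 2002.

\bibitem[BCCZ99]{BCCZ99} A.~Biere, A.~Cimatti, E.~M. Clarke, and Y.~Zhu. Symbolic model checking without BDDs. In \emph{TACAS}, 1999.

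\bibitem[BGMS16]{BGMS16} P.~Beame, N.~Grosshans, P.~McKenzie, and L.~Segoufin. Nondeterminism and an abstract formulation of Ne\v{c}iporuk's lower bound method. \emph{ACM Transactions on Computation Theory}, 9(1), 2016.

\bibitem[BGS75]{BGS75} T.~Baker, J.~Gill, and R.~Solovay. Relativizations of the P =? NP question. \emph{SIAM Journal on Computing}, 4(4), 1975.

\bibitem[BHJ$^+$06]{BHJ06} A.~Biere, K.~Heljanko, T.~Junttila, T.~Latvala, and V.~Schuppan. Linear encodings of bounded LTL model checking. \emph{Logical Methods in Computer Science}, 2(5:5), 2006. arXiv:cs/0611029.

\bibitem[Bra11]{Bra11} A.~R. Bradley. SAT-based model checking without unrolling. In \emph{VMCAI}, 2011.

\bibitem[BSHZ11]{BSHZ11} A.~R. Bradley, F.~Somenzi, Z.~Hassan, and Y.~Zhang. An incremental approach to model checking progress properties. In \emph{FMCAD}, 2011.

\bibitem[CDF$^+$19]{CDF19} W.~Czerwi\'nski, L.~Daviaud, N.~Fijalkow, M.~Jurdzi\'nski, R.~Lazi\'c, and P.~Parys. Universal trees grow inside separating automata: Quasi-polynomial lower bounds for parity games. In \emph{SODA}, 2019. arXiv:1807.10546.

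\bibitem[CDHL18]{CDHL18} K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and V.~Loitzenbauer. Lower bounds for symbolic computation on graphs: Strongly connected components, liveness, safety, and diameter. In \emph{SODA}, 2018. arXiv:1711.09148.

\bibitem[CFGO22]{CFGO22} T.~Colcombet, N.~Fijalkow, P.~Gawrychowski, and P.~Ohlmann. The theory of universal graphs for infinite duration games. \emph{Logical Methods in Computer Science}, 18(3), 2022.

\bibitem[CPR06]{CPR06} B.~Cook, A.~Podelski, and A.~Rybalchenko. Termination proofs for systems code. In \emph{PLDI}, 2006.

\bibitem[CS12]{CS12} K.~Claessen and N.~S\"orensson. A liveness checking algorithm that counts. In \emph{FMCAD}, 2012.

\bibitem[KV01]{KV01} O.~Kupferman and M.~Y. Vardi. Model checking of safety properties. \emph{Formal Methods in System Design}, 19(3), 2001.

\bibitem[McM03]{McM03} K.~L. McMillan. Interpolation and SAT-based model checking. In \emph{CAV}, 2003.

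\bibitem[Pot17]{Pot17} A.~Potechin. Bounds on monotone switching networks for directed connectivity. \emph{Journal of the ACM}, 64(4), 2017.

\bibitem[Raz85]{Raz85} A.~A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. \emph{Doklady Akademii Nauk SSSR}, 281(4), 1985.

\bibitem[SB04]{SB04} V.~Schuppan and A.~Biere. Efficient reduction of finite state model checking to reachability analysis. \emph{Software Tools for Technology Transfer}, 5(2--3), 2004.

\bibitem[SSS00]{SSS00} M.~Sheeran, S.~Singh, and G.~St{\aa}lmarck. Checking safety properties using induction and a SAT-solver. In \emph{FMCAD}, 2000.

\bibitem[Tho90]{Tho90} W.~Thomas. Automata on infinite objects. In \emph{Handbook of Theoretical Computer Science}, volume~B. Elsevier, 1990.

\bibitem[XCGL24]{XCGL24} Y.~Xia, A.~Cimatti, A.~Griggio, and J.~Li. Avoiding the shoals -- a new approach to liveness checking. In \emph{CAV}, 2024.

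\end{thebibliography}
\end{document}
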